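\documentclass[10pt,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{A sharp stability law for dark and bright breathers in the band gap
of a driven diatomic electrical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palmero \emph{et al.} observed that dark breathers in a diatomic electrical
lattice multiply, and then turn into bright ones, as the drive frequency is
lowered into the band gap. They asked whether dark breathers occur throughout
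the gap, and which bifurcations organize the sequence. We address both questions
for the full circuit equations at weak coupling $\kappa$, with drive and loss of
order $\kappa^2$. We prove that a pattern locked to the drive is asymptotically
stable if an explicit ratio $\rho$ exceeds $4\cos^2(\pi/2\ell)$, where $\ell$ is
its longest run of excited cells, and unstable if the inequality is reversed.
Only thresholds and two resonant frequencies are excluded, and the estimates are
uniform in the pattern and the lattice size. For standard junction varactors this
yields stable dark breathers at every gap frequency, their exact limiting drive
threshold, and the observed order of the dark-to-bright transition. Near the
cutoff we classify all stable states with the period of the drive: only isolated
bright peaks remain.
\end{abstract}
\maketitle

\section{Introduction}

The rigorous theory of discrete breathers began with their continuation from the
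uncoupled, or anti-continuous, limit~\cite{MA}. The method was extended to forced
and dissipative networks in~\cite{SM}, and such lattices were explored
numerically in~\cite{Marin}. Dark breathers, which are dips in an oscillating
background, were studied in Klein--Gordon chains~\cite{Alvarez} and observed in
granular crystals~\cite{Chong}.

Electrical lattices allow these states to be driven and measured at every
node~\cite{P11}. In a ring with alternating inductors, Palmero
\emph{et al.}~\cite{P19} found the following sequence on lowering the frequency
into the gap: one dark breather, several dark breathers, a superlattice of
alternating high and low amplitudes, isolated bright breathers, and finally no
breathers. They checked the stability of selected states numerically. They left
open whether dark breathers exist throughout the gap, and how the states
bifurcate.

The existing theory covers two limits on either side of this experiment. If the
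coupling is weak compared with the loss, every arrangement of attracting
single-cell orbits persists and is stable~\cite{SM}, so no pattern is selected.
The fold structure near this limit has been studied in bistable lattices and
envelope models~\cite{BS,Kus}, and in forced Duffing rings~\cite{Pap}. If there
is no drive or loss, the stability of multibreathers is decided by a matrix of
phase interactions~\cite{AMS,Arch,KK}, also when the excited sites are separated
by resting ones~\cite{PS}. In that limit the staggered background of~\cite{P19}
is unstable. Exponentially stable driven breathers have also been constructed in
Schr\"odinger lattices, in a regime with a unique periodic
response~\cite{Hennig}.

Here we treat the intermediate regime, in which locking to the drive competes
with the phase interaction. We show that the competition is decided by the length
of the longest run of excited cells. Dips cut the runs, and so they stabilize the
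lattice. Our phase reduction builds on~\cite{AMS,KK,PS} and on the classical
theory of one weakly forced oscillator~\cite{Loud}, and the stability proof uses
Krein signatures in the spirit of~\cite{MS}. To our knowledge, the run-length
law, its proof for coupling much larger than the loss, and the classification
near the cutoff are new. No rotating-wave or small-amplitude approximation is
made.

Section~\ref{setup} introduces the model and the phase equations.
Section~\ref{results} treats dark breathers, bright breathers and the bottom
band. Section~\ref{concl} summarizes the results and their limits. The Appendix
justifies the phase equations.

\section{Theoretical setup}\label{setup}

\subsection{The circuit}

The ring has $N$ nodes of type $(a)$, at even $n$, and $N$ of type $(b)$. Here
$N$ is even, or $N=\infty$ for the infinite chain. Kirchhoff's laws
give~\cite{P11,P19}
\begin{align*}
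C(V_n)\frac{dV_n}{dt}&=i_n-I_D(V_n)-\frac{V_n}{R_e}
 +\sigma_n\frac{V_d}{R}\cos\omega_dt,\\
\frac{di_n}{dt}&=\frac{V_{n+1}+V_{n-1}-2V_n}{L_1}-\frac{V_n}{L_2^{(n)}},
\end{align*}
where the signs $\sigma_n$ repeat the block $+,+,-,-$. Put
$1/L_{a,b}=1/L_2^{(a,b)}+2/L_1$ and
\[
\omega_a^2=\frac1{L_aC_0},\quad \nu^2=\frac{L_a}{L_b},\quad
\kappa=\frac{L_a}{L_1},\quad \Omega=\frac{\omega_d}{\omega_a}.
\]
Measure time in units of $1/\omega_a$. Let $\omega_n=1$ on $(a)$ nodes and
$\omega_n=\nu$ on $(b)$ nodes. Define the charge $q=\int_0^Vc$, where
$c=C/C_0$, and write $V=v(q)$ for the inverse. Define fluxes by
$i_n=-\omega_aC_0(\omega_n^2\phi_n-\kappa\phi_{n+1}-\kappa\phi_{n-1})$. Then,
exactly,
\begin{equation}\label{model}
\begin{split}
\dot\phi_n&=V_n=v(q_n),\\
\dot q_n&=-\omega_n^2\phi_n+\kappa\sum_{k\sim n}\phi_k
 +\kappa^2\big[f\sigma_n\cos\Omega t-g(V_n)\big].
\end{split}
\end{equation}
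The sum runs over neighbors, $\kappa^2f=V_d/(\omega_aRC_0)$, and
$\kappa^2g(V)=(I_D(V)+V/R_e)/(\omega_aC_0)$. The linear gap is exactly
$\nu<\Omega<1$.

The components of~\cite{P19} give $\omega_a/2\pi\approx646$ kHz,
$\nu\approx0.56$, $\kappa\approx0.116$ and
$1/(\omega_aRC_0)\approx2.4\kappa^2$. We therefore let $\kappa\to0$ with $f>0$,
$g$, $\Omega$ and $\nu\in(\frac12,1)$ fixed. We assume that $c$ is positive and
$C^1$ with $c(0)=1$, and that $g$ is $C^2$ with $g'\ge g_0>0$.

Let $T=2\pi/\Omega$. We call a $T$-periodic solution \emph{stable} if its Floquet
spectrum lies strictly inside the unit circle and it attracts nearby solutions
exponentially in the supremum norm. We call it \emph{unstable} if its Floquet
operator on $l^2$ has spectrum outside the unit circle.

\subsection{A single cell}

A free $(a)$ cell obeys $\ddot q=-v(q)$. Its energy is $E=\phi^2/2+U(q)$, where
$U=\int_0^qv$. Let $\cT(E)$ be its period, so that $\cT(0^+)=2\pi$. Our
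hypothesis on the varactor is
\begin{itemize}
\item[(H)] there is a closed orbit with $\cT(E)=T$ and $\cT'(E)>0$.
\end{itemize}
We call the varactor \emph{soft} if $U\to\infty$ at both ends of its domain,
$\cT'>0$ everywhere, and $\cT\to\infty$. Then (H) holds for every $\Omega<1$.

The junction laws $c=(1+V/V_0)^{-\gamma}$ with $1\le\gamma\le2$ are soft. Indeed,
$U=\int_0^Vc(s)s\,ds$ diverges at both ends. Schaaf's criterion~\cite{Schaaf}
states that $v'>0$ and $5v''^2-3v'v'''>0$ imply $\cT'>0$, and here
\[
5v''^2-3v'v'''=\gamma(3-\gamma)V_0^{-2}(1+V/V_0)^{4\gamma-2}>0.
\]
While $V<0$, the flux changes by $2\sqrt{2E}$ at a rate below $V_0$. Hence
$\cT\ge2\sqrt{2E}/V_0\to\infty$.

The law fitted to the experimental diode in~\cite{P11} is, in volts,
$c=e^{-0.456V}$ for $V>-0.28$. Below $-0.28$ it is the tangent line plus
$126.9(V+0.28)^2$. Its orbits are closed for $E<0.456^{-2}\approx4.81$. The orbit
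with $\min V=-0.81$ has $4.59<E<4.74$ and $\max q>2$. Bounding the time spent in
$V<0$ and in $V>0$ gives
\[
\cT\ge2\sqrt{2E}/0.81+4/\sqrt{2E}>8.7 .
\]
Each regular value of $\cT$ in $(2\pi,8.7)$ is first attained with $\cT'>0$. By
Sard's theorem, (H) holds for almost every $\Omega\in(0.73,1)$. This interval
contains the range $528$--$600$ kHz in which gap breathers were reported.

Let $W(t)$ be the voltage on the orbit in (H), with its maximum at $t=0$. It is
even, has zero mean, and decreases on $(0,T/2)$. With $\langle\cdot\rangle$ the
time average, set
\begin{gather*}
W(t)=\sum_{m\ge1}W_m\cos m\Omega t,\qquad P=2\langle Wg(W)\rangle>0,\\
h_m=\frac{W_m^2}{\Omega(m^2\Omega^2-\nu^2)},\qquad
J=\sum_{m\ge1}(-1)^{m+1}h_m,
\end{gather*}
and $H(x)=\sum_{m\ge1}h_m\sin(mx)/m$. Note that $H$ is odd, $H(\pi)=0$ and
$H'(\pi)=-J$.

\subsection{Phase equations}

A \emph{pattern} is a set $S$ of $(a)$ nodes, called excited. The other $(a)$
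nodes are called dark. Suppose that node $n\in S$ follows
$W(t+\theta_n/\Omega)$. To leading order, the mean power it receives is
$\kappa^2B_n/2$, where
\begin{equation}\label{B}
B_n(\theta)=fW_1\sigma_n\cos\theta_n-P+\sum_{k\in S}A_{nk}H(\theta_n-\theta_k)
\end{equation}
and $A_{nk}$ is the number of common neighbors of $n$ and $k$. The Jacobian $DB$
is symmetric.

The next statement, proved in the Appendix, holds for Eq.~\eqref{model} on any
subgraph of $\Z^d$ or of an even discrete torus, with $(a)$ and $(b)$ nodes
alternating. The signs $\sigma_n$ and the value $\nu>0$ may be arbitrary.

\begin{proposition}\label{prop}
Assume (H), and that $\omega_n\notin\Omega\Z$ for $n\notin S$. Let $B(\theta)=0$
and $\|DB(\theta)^{-1}\|_{l^2}\le1/\delta$. There are $\kappa_0,C,\chi>0$,
independent of the graph and of $S$ and $\theta$, such that the following hold
for $0<\kappa<\kappa_0$.

(a) There is a locally unique $T$-periodic solution with
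$V_n=W(t+\theta_n/\Omega)+O(\kappa)$ on $S$ and $V_n=O(\kappa)$ off $S$.

(b) It is unstable if $DB$ has negative spectrum.

(c) It is stable if $DB>0$ and
\begin{equation}\label{R}
\omega_n+\omega_k\notin\Omega\Z\quad\text{for all }n,k\notin S .
\end{equation}
Its multipliers then satisfy $|\mu|\le1-\kappa^2/C$.

(d) If $(S',\theta')$ satisfies the same hypotheses and $\theta'=\theta$ on
$S\cap S'$, the two solutions differ at node $n$ by at most
$Ce^{-\chi\,{\rm dist}(n,S\triangle S')}$.
\end{proposition}

\section{Results and Discussion}\label{results}

We begin with the sign of $J$. The analogous coefficient in Klein--Gordon chains
can change sign at large amplitude~\cite{PS}. In the gap this does not happen,
whatever the waveform.

\begin{lemma}\label{sign}
Let $u=\nu/\Omega$. Then $W_1>0$. If $u<1$, then
\begin{equation}\label{Jb}
\frac1{1-u^2}-\frac12\le\frac{\Omega^3J}{W_1^2}\le\frac1{1-u^2}+\frac14,
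\end{equation}
so $J>0$. If $1<u<2$, then $J<0$.
\end{lemma}

\begin{pf}
Integration by parts gives
$W_m=\frac2{\pi m}\int_0^{T/2}(-\dot W)\sin m\Omega t\,dt$. Since $-\dot W\ge0$
and $|\sin mx|\le m\sin x$ on $[0,\pi]$, we get $W_1>0$ and $|W_m|\le W_1$. Now
$\Omega^3J=\sum(-1)^{m+1}W_m^2/(m^2-u^2)$. The sum of $1/(m^2-1)$ is $\frac12$
over even $m$ and $\frac14$ over odd $m\ge3$, which gives \eqref{Jb}. For
$1<u<2$, drop the even terms, which are nonpositive. This leaves
$\Omega^3J/W_1^2<-\frac13+\sum_{m=3,5,\dots}(m^2-4)^{-1}=0$.
\end{pf}

For $fW_1>P$, define the locking angle $\psi\in(0,\pi/2)$ and the locking ratio
$\rho$ by
\begin{equation}\label{rho}
\cos\psi=\frac P{fW_1},\qquad \rho=\frac{\sqrt{f^2W_1^2-P^2}}{J}.
\end{equation}
The \emph{synchronous} phases are $\theta_n=-\psi$ where $\sigma_n=1$, and
$\theta_n=\pi-\psi$ where $\sigma_n=-1$.

Join consecutive excited $(a)$ nodes by a bond, and let $\cL_S\ge0$ be the
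Laplacian of the resulting graph. Its components are the \emph{runs} of $S$. Let
$\ell$ be the greatest number of nodes in a run, and put
\[
\lambda_\ell=4\cos^2\frac{\pi}{2\ell}.
\]
We set $\ell=1$ if $S$ is empty. We set $\ell=\infty$ and $\lambda_\infty=4$ if
the runs are unbounded or $S$ fills the ring. Finally, we call $\Omega=2/3$ and
$\Omega=(1+\nu)/2$ \emph{exceptional}. In the experiment these are about $430$
and $504$ kHz, below all the reported gap breathers.

\begin{theorem}[Run-length law]\label{main}
Let $\nu<\Omega<1$, assume (H) and $fW_1>P$, and fix $\delta>0$. There is
$\kappa_0>0$, independent of $N$ and $S$, with the following property. For
$0<\kappa<\kappa_0$, every pattern with
${\rm dist}(\rho,{\rm spec}\,\cL_S)\ge\delta$ carries a locally unique
$T$-periodic state whose phases are synchronous up to $O(\kappa)$. This state is

(i) unstable if $\rho<\lambda_\ell$;

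(ii) stable if $\rho>\lambda_\ell$ and $\Omega$ is not exceptional.

\noindent Two such states approach each other exponentially away from the nodes
where their patterns differ.
\end{theorem}

\begin{pf}
Consecutive $(a)$ nodes have opposite $\sigma_n$, so their synchronous phases
differ by $\pi$. Since $H(0)=H(\pi)=0$, we have $B=0$ for every $S$.
Differentiating \eqref{B} gives
\begin{equation}\label{DB}
DB=fW_1\sin\psi-J\cL_S=J(\rho-\cL_S).
\end{equation}
A run of $r$ nodes contributes the eigenvalues $4\sin^2(\pi j/2r)$, $0\le j<r$,
of which the largest is $\lambda_r$. An even ring or an infinite run has spectral
maximum $4$. Thus $\max{\rm spec}\,\cL_S=\lambda_\ell$. Since $J>0$, we have
$DB>0$ exactly when $\rho>\lambda_\ell$.

Because $\frac12<\nu<\Omega<1$, neither $1/\Omega$ nor $\nu/\Omega$ is an
integer. Also $2\nu/\Omega\in(1,2)$, $2/\Omega\in(2,4)$ and
$(1+\nu)/\Omega\in(1,3)$. So \eqref{R} can fail only at the exceptional
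frequencies. Proposition~\ref{prop} now gives all the claims.
\end{pf}

\subsection{Dark gap breathers}

On the infinite chain, the full pattern is the staggered background of large
amplitude. Removing finitely many nodes from it gives an exponentially localized
dark breather. A finite pattern gives a bright breather on the small background
$S=\emptyset$. Define
\[
f_{\rm b}=\frac P{W_1},\qquad f_{\rm d}=\frac{\sqrt{P^2+16J^2}}{W_1}.
\]

\begin{corollary}\label{dark}
Let $\Omega$ be a nonexceptional gap frequency satisfying (H). Fix $f$, and let
$\kappa$ be sufficiently small.

(a) If $f>f_{\rm d}$, every pattern is stable. In particular, stable dark
breathers exist with any number and placement of dips.

(b) If $f_{\rm b}<f<f_{\rm d}$, every $T$-periodic state of the infinite chain
that tends to the large background is unstable. Bright breathers with no two
consecutive excited $(a)$ nodes are stable.
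\end{corollary}

\begin{pf}
The inequalities $f>f_{\rm d}$ and $f>f_{\rm b}$ mean $\rho>4$ and $\rho>0$. This
gives (a) and the second claim of (b). For $0<\rho<4$, construct the background
on the ring $N=2$, where ${\rm spec}\,\cL_S=\{0,4\}$. It has a multiplier
$|\mu|>1$. Extend the eigenvector periodically to the chain, and cut it off on
longer and longer intervals that move to infinity. After normalization these are
approximate $l^2$ eigenvectors for any state tending to the background. So $\mu$
lies in the Floquet spectrum of that state.
\end{pf}

At the two exceptional frequencies, stable dark breathers still exist for weaker
coupling. To see this, remove the coupling and keep drive $\epsilon f$ and loss
$\epsilon g$, with $f>f_{\rm b}$ and $\epsilon$ small. Apply
Proposition~\ref{prop} to a single node, with $\kappa^2=\epsilon$. An $(a)$ cell
has a stable large orbit, and each cell has a stable small orbit, except possibly
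the $(a)$ cell at $\Omega=2/3$.

In that case $T=3\pi$, and on the small orbit $v'(q)-1$ is, to order $\epsilon$,
a pure harmonic of frequency $2/3$. It is therefore orthogonal over a period to
$1$ and to $e^{\pm2it}$. First-order perturbation theory gives the monodromy
$-(1-\epsilon Tg'(0)/2)\,{\rm Id}+o(\epsilon)$, so this orbit is stable too.
Every arrangement of stable single-cell orbits continues to a stable state at
sufficiently weak coupling, with exponential localization~\cite{SM}.

For a soft varactor at weak coupling, the question of~\cite{P19} thus has a
positive answer: \emph{stable dark breathers exist at every frequency in the
gap}, for a suitable drive. However, no fixed $f$ exceeds $f_{\rm d}$ on the
whole gap, as we show next. Set $\rho=0$ where $fW_1\le P$.

\begin{corollary}\label{cascade}
Fix a soft varactor, $f$ and $g$. Let $\Omega_\ell$ be the highest gap frequency
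at which $\rho\le\lambda_\ell$, with $\Omega_\ell=\nu$ if there is none. Then
\[
1>\Omega_\infty>\dots>\Omega_3>\Omega_2>\Omega_1\ge\nu ,
\]
and $\Omega_\infty\to\nu$ as $f\to\infty$.
\end{corollary}

\begin{pf}
The function $\rho(\Omega)$ is continuous. As $\Omega\to1$, the orbit shrinks and
becomes harmonic. Then $W_1\to0$, while $P$ and $J$ are $O(W_1^2)$, so
$\rho\to\infty$ and $f_{\rm d}\to0$. As $\Omega\to\nu$, Eq.~\eqref{Jb} gives
$J\to\infty$, so $\rho\to0$. The ordering follows because $\lambda_\ell$
increases strictly from $\lambda_1=0$. The last claim holds because $f_{\rm d}$
is bounded on each interval $[\nu+\epsilon,1)$.
\end{pf}

As the frequency is lowered, the patterns therefore reach their thresholds in
order of decreasing run length. The critical eigenvector of $\cL_S$ alternates in
sign along the run, so neighboring $(a)$ cells exchange energy. This is the
spatial period of the superlattice seen in~\cite{P19}.

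For $\lambda_\ell<\rho<\lambda_{\ell+1}$, a stable synchronous state on a ring
needs at least $\lceil N/(\ell+1)\rceil$ dark nodes, and this number is attained.
Table~\ref{tab} lists the values for the experimental ring.

\begin{table}[h]
\caption{Least number of dark nodes in a stable synchronous state, for $N=16$.
Each entry applies from the listed value of $\rho$ up to the preceding one.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$\rho$ above & $4$ & $3.956$ & $3.802$ & $3.618$ & $3$ & $2$ & $0$\\
dark nodes & 0 & 1 & 2 & 3 & 4 & 6 & 8
\end{tabular}
\end{ruledtabular}
\end{table}

The first thresholds lie close together and the last ones far apart. This agrees
qualitatively with~\cite{P19}. There the single dip is numerically stable down to
$569.5$ kHz, and two and three dips are shown at $570$ and $567$ kHz. Half of the
$(a)$ nodes are dark near $550$ kHz, and the last bright peak is seen at
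$528$ kHz.

The same law holds in $d$ dimensions. Place $(a)$ nodes with alternating drive on
a cubic lattice, and $(b)$ nodes on its bonds. Equation~\eqref{DB} is unchanged,
so the threshold is $\rho=\|\cL_S\|$. In particular, dark breathers are stable
for $\rho>4d$.

\subsection{Bright gap breathers}

Theorem~\ref{main} concerns synchronous states. A long run might still survive by
adopting unequal phases. We now exclude this when the locking angle is small. Put
\[
\beta=\frac1J\sum_{m\ \rm odd}m^2h_m ,
\]
which equals $1$ for a sinusoidal waveform.

\begin{theorem}\label{class}
Fix a soft varactor, a finite ring, and $\nu<\Omega<1$. As $\kappa\to0$, every
$T$-periodic solution has each $(b)$ node close to rest, and each $(a)$ node
close to rest or to the orbit $W$. The following hold for all small $\kappa$.

(a) If $fW_1<P$, the small background is the only $T$-periodic solution.

(b) Suppose $fW_1>P$, $5\beta\sin^2\psi\le1$ and $\rho<4$. A $T$-periodic
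solution that is not unstable has no run longer than $4/(4-\rho)$. It therefore
has at least $N(4-\rho)/(8-\rho)$ dark nodes.

(c) If also $\rho<2$ and $\Omega$ is not exceptional, the stable $T$-periodic
solutions are exactly the synchronous states with no two consecutive excited
$(a)$ nodes. Their number is the Lucas number $L_N$, which is $2207$ for $N=16$.
\end{theorem}

\begin{pf}
\emph{Compactness.} A periodic solution has $\langle V_n\rangle=0$. Its energy
balance gives
\[
\sum_n\big\langle V_n[g(V_n)-g(0)]\big\rangle
=f\sum_n\sigma_n\langle V_n\cos\Omega t\rangle .
\]
Since $g'\ge g_0$, this bounds $\langle V_n^2\rangle$,
$\langle|V_ng(V_n)|\rangle$ and $\langle|g(V_n)|\rangle$ independently of
$\kappa$. Averaging the second equation in \eqref{model} bounds
$\langle\phi_n\rangle$. Since $\dot\phi_n=V_n$, the fluxes are bounded. The cell
energy $\omega_n^2\phi_n^2/2+U(q_n)$ is then bounded at a zero of $V_n$, and it
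varies by $O(\kappa)$ over a period. So all these solutions lie in one compact
set.

Any sequence of them with $\kappa\to0$ has a subsequence converging to a
$T$-periodic motion of free cells. Nonconstant $(b)$ orbits have period above
$2\pi/\nu>T$. Nonconstant $(a)$ orbits have period above $2\pi>T/2$, so only $W$
can occur. This defines a pattern $S$ and phases $\theta$.

Off $S$, the vector $x_n=(\phi_n,q_n)$ tends to zero. It is a periodic solution
of a nonresonant linear equation with forcing $O(\kappa+|x_n|^2)$, so
$x_n=O(\kappa)$. Steps 1 and 2 of the Appendix therefore apply. They give
$B(\theta)=0$, and $DB(\theta)\ge0$ if the solutions are not unstable. There are
finitely many patterns, so it suffices to prove the claims for such limits.

\emph{Power balance.} Write $\theta_n=-\psi_n$ or $\pi-\psi_n$ according to the
sign $\sigma_n$. Sum $B_n=0$ over a run of $\ell$ nodes. The $H$ terms cancel in
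pairs, leaving
\begin{equation}\label{bal}
\frac1\ell\sum_n\cos\psi_n=\frac P{fW_1}.
\end{equation}
If $fW_1<P$, this forces $S=\emptyset$. Local uniqueness then gives (a).

\emph{Length of a run.} Let the run have $\ell\ge2$ nodes and $p\ell$ bonds. Thus
$p=1-1/\ell$, or $p=1$ if it fills the ring. Its largest Laplacian eigenvalue is
at most $5p$. For $\ell=2,3,4$ that eigenvalue is $2$, $3$, $2+\sqrt2$, and in
all other cases $5p\ge4$.

Put $s=\sin\psi$ and $x=\ell^{-1}\sum_n\sin\psi_n$. By \eqref{bal}, the numbers
$e^{i\psi_n}$ have variance $s^2-x^2\ge0$. Hence
\[
\sum_{\rm bonds}[1-\cos(\psi_n-\psi_k)]\le\tfrac52p\ell\,(s^2-x^2).
\]
Since $h_m\ge0$ and $1-\cos my\le m^2(1-\cos y)$, we also have
\[
-H'(\pi+y)\ge J\,[1-\beta(1-\cos y)].
\]
Test $DB\ge0$ on the vector that alternates $\pm1$ along the run and vanishes
elsewhere. This gives
$\ell fW_1x\ge-4\sum_{\rm bonds}H'(\pi+\psi_n-\psi_k)$. Using $5\beta s^2\le1$,
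we obtain
\[
\frac{fW_1x}{J}\ge4p\Big[1-\tfrac52\beta(s^2-x^2)\Big]
\ge2p\,\frac{s^2+x^2}{s^2}.
\]
So $x>0$. Since $s^2+x^2\ge2sx$, it follows that $\rho=fW_1s/J\ge4p$. For
$\rho<4$ this excludes the full ring and gives $\ell\le4/(4-\rho)$. Each run is
followed by a dark node, which proves (b).

If $\rho<2$, all runs are single nodes. Equation~\eqref{bal} and $DB\ge0$ then
give $\psi_n=\psi$. By local uniqueness the solution is the one in
Theorem~\ref{main}, which is stable. A cycle of length $N$ has $L_N$ subsets
without adjacent elements, and (c) follows.
\end{pf}

Suppose that $\Omega_1>\nu$, so that the cutoff $fW_1=P$ lies inside the gap.
Then $\psi\to0$ and $\rho\to0$ as $\Omega\downarrow\Omega_1$. The conditions on
$\psi$ and $\rho$ in part (c) thus hold automatically in an interval above the
cutoff. In that interval the reversal from dark to bright is forced. The densest
stable state is the superlattice, and the others are obtained by deleting peaks
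from it.

\subsection{Near the bottom band}

For $\Omega<\nu$ we excite the $(b)$ nodes instead. Rescaling $t$ and $\phi$ by
$\nu$ returns Eq.~\eqref{model} with the sublattices exchanged and
\[
(\Omega,\nu,\kappa,f,g)\mapsto
(\Omega/\nu,\,1/\nu,\,\kappa/\nu^2,\,\nu^3f,\,\nu^3g).
\]
Proposition~\ref{prop} and the formula $DB=fW_1\sin\psi-J\cL_S$ apply in these
variables. The parameter $u$ of Lemma~\ref{sign} becomes $1/\Omega$, with
$\Omega$ the original frequency.

For $\frac12<\Omega<\nu$ we therefore have $J<0$. Under (H), \eqref{R} and
$fW_1>P$, \emph{every} synchronous pattern is then stable for small $\kappa$. So
the run-length selection found in the gap is absent just below the bottom band.
The measurements at $270$--$280$ kHz in~\cite{P19} have $\Omega<\frac12$. There
Lemma~\ref{sign} does not fix the sign of $J$, but the same formula decides
stability once $W$ is known.

\section{Conclusions \& Future Work}\label{concl}

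We have proved the existence and asymptotic stability of dark and bright
breathers in the gap of the driven diatomic electrical lattice, with sharp
thresholds in the weak-coupling limit. One ratio $\rho$, computed from a free
cell, determines which patterns are stable. Its fall across the gap reproduces
the order of the states observed in~\cite{P19}.

The results are asymptotic. We have not shown that the experimental value
$\kappa\approx0.116$ lies below $\kappa_0$, so the comparison with the data is
qualitative. The bound $\kappa_0$ is not uniform at the gap edges, and we do not
describe the upper limit of $600$ kHz found numerically for the single dip.
Corollary~\ref{cascade} and Theorem~\ref{class} require a soft varactor, whereas
for the fitted diode law we have checked only (H). Finally, all patterns of
isolated peaks share one cutoff at this order. Explaining why their number drops
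to one just above it will require the next terms in $\kappa$.

\appendix
\section{Proof of Proposition~\ref{prop}}

All estimates are uniform in the graph and in $S$ and $\theta$, and $o(1)$ refers
to $\kappa\to0$.

We use a standard fact~\cite{CT}. Suppose that $|X_{nk}|\le Ce^{-|n-k|}$ and
$\|X^{-1}\|_{l^2}\le C$. Conjugation by $e^{2\chi|n-k_0|}$ changes $X$ by
$O(\chi)$ in norm. Hence $|(X^{-1})_{nk}|\le C'e^{-2\chi|n-k|}$ for small $\chi$.
In particular, $X$ is invertible on $l^\infty$, also with a weight
$e^{\chi\,{\rm dist}(n,Z)}$ for any set $Z$.

\emph{Step 1: existence.} On $S$ use action--angle variables near the orbit $W$,
with $d\phi\wedge dq=d\theta\wedge dI$ and frequency $\varpi(I)$. These variables
and $\varpi$ are $C^2$. The orbit has action $I_*$, with $\varpi(I_*)=\Omega$. By
(H), $\tau=-T\varpi'(I_*)>0$. Off $S$ put
$(\phi_n,q_n)=\kappa(y_n^\phi,y_n^q)$, and let
\[
r_n=\sum_{k\sim n,\,k\notin S}y_k^\phi+f\sigma_n\cos\Omega t-g(V_n).
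\]
No two nodes of $S$ are neighbors, so Eq.~\eqref{model} becomes
\begin{align*}
\dot\theta_n&=\varpi(I_n)+\kappa^2r_n\,\partial_q\theta,&
\dot I_n&=\kappa^2r_nV_n/\varpi(I_n)
\end{align*}
on $S$, and, off $S$,
\begin{align*}
\dot y_n^\phi&=v(\kappa y_n^q)/\kappa,\\
\dot y_n^q&=-\omega_n^2y_n^\phi+\sum_{k\sim n,\,k\in S}\phi_k+\kappa r_n .
\end{align*}
The right sides couple only neighbors. On bounded sets with $I$ near $I_*$, they
and their first derivatives in the state are bounded and uniformly continuous
down to $\kappa=0$. The period map has the form
\[
(\theta,I,y)\mapsto
\big(\theta+T\varpi(I)+\kappa^2\Theta_\kappa,\ I+\kappa^2G_\kappa,\ Y_\kappa\big),
\]
where $G_{\kappa,n}=\int_0^Tr_nV_n/\varpi(I_n)\,dt$.

By the Picard series for the variational equation, the derivatives of
$\Theta_\kappa$, $G_\kappa$ and $Y_\kappa$ have entries bounded by
$Ce^{-|n-k|}$. They are uniformly continuous in the state and in $\kappa$, as
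operators on $l^2$, on $l^\infty$, and on the weighted spaces above. We must
solve
\[
\cF_\kappa=\big(T\varpi(I)-2\pi+\kappa^2\Theta_\kappa,\ G_\kappa,\ Y_\kappa-y\big)=0 .
\]

At $\kappa=0$ the first equation gives $I=I_*$. The third has a unique solution
$y(\theta)$, because $\partial_yY_0$ is block diagonal with eigenvalues
$e^{\pm i\omega_nT}\ne1$. This solution vanishes on dark nodes. On a $(b)$ node
$l$ it is the periodic response
\[
y_l^\phi(t)=\sum_{k\sim l,\,k\in S}\ \sum_{m\ge1}
\frac{W_m\sin m(\Omega t+\theta_k)}{m\Omega(\nu^2-m^2\Omega^2)} .
\]
Substitution gives $G_0(\theta,I_*,y(\theta))=(T/2\Omega)B(\theta)$, with $B$ as
in \eqref{B}. Put
\[
\cK=\frac T{2\Omega}DB
=\partial_\theta G_0+\partial_yG_0(1-\partial_yY_0)^{-1}\partial_\theta Y_0 .
\]
Eliminating the variations of $I$ and $y$ reduces $D\cF_0$ to $\cK$. So $D\cF_0$
has a bounded inverse in all the spaces above. At $u_0=(\theta,I_*,y(\theta))$ we
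have $\cF_\kappa(u_0)=O(\kappa)$ in $l^\infty$. The implicit function theorem
gives a zero $u_\kappa=u_0+O(\kappa)$, unique in a fixed neighborhood of $u_0$.
This proves (a). The first component of $\cF_\kappa$ also gives
$I_n=I_*+O(\kappa^2)$.

\emph{Step 2: slow multipliers.} Let $M$ be the Floquet operator, acting on
$z=(\vartheta,j,\delta y)\in l^2$, where $\vartheta=\delta\theta$ and
$j=\delta I$. Then $M=M_0+o(1)$, with
\[
M_0z=(\vartheta-\tau j,\ j,\ DY_0\,z).
\]
The operator $M_0$ is block triangular. Its spectrum consists of $1$ and the
points $e^{\pm i\omega_nT}$, $n\notin S$, and its resolvent is uniformly bounded
away from them. Riesz projections therefore split $l^2$ into two $M$-invariant
subspaces: a slow one, with spectrum near $1$, and a fast one.

The slow subspace of $M_0$ is a bounded graph over $(\vartheta,j)$. It contains
the fixed vectors with $j=0$ and
$\delta y=(1-\partial_yY_0)^{-1}\partial_\theta Y_0\,\vartheta$. The slow
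subspace of $M$ is a graph $o(1)$-close to it. On this subspace, $(M-1)z$ has
components
\begin{equation}\label{slow}
\begin{split}
\hat\vartheta&=-(\tau+o(1))\,j+O(\kappa^2)\,\vartheta,\\
\hat\jmath&=\kappa^2(\cK+o(1))\,\vartheta+O(\kappa^2)\,j .
\end{split}
\end{equation}
In the variables $(\kappa\vartheta,j)$, this says
\[
M=1+\kappa(\cN+o(1)),\qquad
\cN=\begin{pmatrix}0&-\tau\\ \cK&0\end{pmatrix}.
\]
Note that $\cN^2=-\tau\,{\rm diag}(\cK,\cK)$ is self-adjoint.

If $\cK$ is invertible and has negative spectrum, $\cN$ has spectrum on the
positive real axis, separated from the imaginary axis. Enclose it by a contour in
the right half-plane. On this contour
$(\zeta-\cN)^{-1}=(\zeta+\cN)(\zeta^2-\cN^2)^{-1}$ is uniformly bounded, so the
Riesz projection remains nonzero under the $o(1)$ perturbation. Hence $M$ has
spectrum with ${\rm Re}\,\mu>1$, which proves (b).

The derivation of \eqref{slow} did not use the invertibility of $\cK$. On a fixed
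finite ring, continuity of eigenvalues therefore gives instability whenever $\cK$
has a negative eigenvalue. This is the form used in Theorem~\ref{class}.

\emph{Step 3: stability.} Equation~\eqref{slow} does not resolve the decay rate,
which is of order $\kappa^2$. We obtain it from an exact identity. In the
original variables, a variation $(\xi_n,\eta_n)=(\delta\phi_n,\delta q_n)$
satisfies
\begin{align*}
\dot\xi_n&=v'(q_n)\eta_n,\\
\dot\eta_n&=-\omega_n^2\xi_n+\kappa\sum_{k\sim n}\xi_k-\kappa^2d_n\eta_n,
\end{align*}
where $d_n=g'(V_n)v'(q_n)$. For two variations put
$[z,z']_n=\xi_n\eta_n'-\eta_n\xi_n'$ and $[z,z']=\sum_n[z,z']_n$. Then
\begin{equation}\label{loc}
\frac d{dt}[z,z']_n=\kappa\sum_{k\sim n}(\xi_n\xi_k'-\xi_k\xi_n')
-\kappa^2d_n[z,z']_n .
\end{equation}
The coupling terms cancel on summing over $n$, so
\begin{equation}\label{id}
[Mz,Mz']=[z,z']-\kappa^2\sum_n\int_0^Td_n\,[z(t),z'(t)]_n\,dt .
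\end{equation}

Let $z,z'$ be real slow vectors, and let $|\cdot|$ be the $l^2$ norm in the
variables of Step 2. Off $S$ we have $(\xi,\eta)=\kappa\,\delta y$. So the nodes
off $S$ contribute $O(\kappa^2)|z||z'|$ to the sum $[z(t),z'(t)]$. By
\eqref{loc}, the changes over a period of the terms with $n\in S$ total
$O(\kappa^2)|z||z'|$ in absolute value.

For $n\in S$ we also have $I_n(t)=I_*+O(\kappa^2)$ and
$\dot\theta_n=\Omega+O(\kappa^2)$. Hence $\int_0^Td_n\,dt=\Gamma+O(\kappa^2)$,
where $\Gamma=T\langle g'(W)/c(W)\rangle>0$ does not depend on $n$.
Equation~\eqref{id} becomes
\begin{equation}\label{conf}
[Mz,Mz']=(1-\kappa^2\Gamma)[z,z']+O(\kappa^4)|z||z'| .
\end{equation}

Define $\|z\|^2=\kappa^2|\vartheta|^2+|j|^2$ and $\cE(z)=[z,(M-1)z]$. We have
$|z|\le C\|z\|/\kappa$, and $|(M-1)z|\le C\|z\|$ by \eqref{slow}. Therefore
\begin{align*}
\cE(z)&=\vartheta\cdot\hat\jmath-j\cdot\hat\vartheta+O(\kappa)\|z\|^2\\
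&=\kappa^2\vartheta\cdot\cK\vartheta+\tau|j|^2+o(1)\|z\|^2 .
\end{align*}
If $\cK>0$, this form is uniformly equivalent to $\|z\|^2$. Taking $z'=(M-1)z$ in
\eqref{conf} gives
\[
\cE(Mz)=\big(1-\kappa^2\Gamma+O(\kappa^3)\big)\,\cE(z).
\]
So $M$ contracts the slow subspace.

For the fast subspace, use the unscaled variables $(\xi,\eta)$ off $S$. In these
variables $M$ is $o(1)$-close to the Floquet operator of the free cells. By
\eqref{R}, the set $\{e^{i\omega_nT}:n\notin S\}$ is disjoint from its complex
conjugate. The fast subspace thus splits into two conjugate invariant parts.

A vector $z$ in the first part is within $o(1)|z|$ of a vector that vanishes on
$S$ and equals $\zeta_n(1,i\omega_n)$ off $S$. Hence
\[
\cE_+(z)=-i[\bar z,z]=2\sum_{n\notin S}\omega_n|\zeta_n|^2+o(1)|z|^2
\]
is positive definite there. Over one period, $z(t)$ stays $o(1)|z|$ on $S$, while
$d_n=g'(0)+o(1)$ off $S$. Also $[\bar z(t),z(t)]$ changes by $O(\kappa^2)|z|^2$.
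So \eqref{id} gives
\[
\cE_+(Mz)=\big(1-\kappa^2Tg'(0)+o(\kappa^2)\big)\,\cE_+(z).
\]
The conjugate part behaves in the same way.

The $l^2$ spectrum of $M$ thus lies in $|\mu|\le1-\kappa^2/C$. By the fact quoted
at the start, applied to $M-\mu$, so does its $l^\infty$ spectrum. The period map
is $C^1$ on $l^\infty$, so the fixed point attracts exponentially. This proves
(c).

\emph{Step 4: localization.} Let $Z=S\triangle S'$, and let $Z_1$ consist of $Z$
and its neighbors. Define $\tilde u$ to equal $u_\kappa$ on $Z_1$ and $u_\kappa'$
elsewhere. Since $u_0=u_0'$ off $Z_1$, we have $\tilde u-u_\kappa=O(\kappa)$ in
$l^\infty$.

Off $Z_1$, the trajectories from $\tilde u$ and from $u_\kappa'$ obey the same
equations with the same initial data. They differ only through bounded inputs
from $Z_1$. Gronwall's inequality in the weighted norm therefore gives
$|\cF_\kappa(\tilde u)_n|\le Ce^{-\chi\,{\rm dist}(n,Z)}$.

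Now $\cF_\kappa(\tilde u)=X(\tilde u-u_\kappa)$, where $X$ is the average of
$D\cF_\kappa$ over the segment joining the two points. Since
$X=D\cF_0(u_0)+o(1)$, it is invertible on both $l^\infty$ and the weighted space.
So $\tilde u-u_\kappa$ obeys the same exponential bound. A further use of
Gronwall's inequality extends the bound over the period, which proves (d).
\hfill$\square$

\end{document}
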